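\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{exmp}[prop]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\codim}{codim}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fM}{\mathfrak M}
\newcommand{\PP}{\mathbb P}

\title{Effective local positivity for movable curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
McCleerey--Xiao and Fulger determined where the Seshadri constant of a movable curve class vanishes. We make their theorem quantitative, with a sharp estimate valid on every compact K\"ahler manifold. At a very general point of a projective $n$-fold, we bound the Seshadri constant of $L^{n-1}$, for a nef and big line bundle $L$, from below by $1/(2\log(n+1))$, and by the optimal value $1$ once $L^n\geq 1+4\log(n-1)$. For a curve in a covering family, we show that the constant at a very general point is either zero or at least $1/(n-1)$. This is optimal up to a factor of two and answers a question of McCleerey and Xiao.
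\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Unless stated otherwise, $X$ is a complex projective manifold of dimension $n\geq2$. Let $\pi$ be the blow-up of a point $x\in X$, with exceptional divisor $E$. The Nakayama constant $n_x(\xi)$ of a pseudo-effective $(1,1)$-class $\xi$ is the largest $t$ for which $\pi^*\xi-tE$ is pseudo-effective. McCleerey and Xiao \cite{MX} defined the Seshadri constant of a movable $(n-1,n-1)$-class $\alpha$ as a polar transform, and compared it with the polar transform of the volume:
\[
S_x(\alpha)=\inf_{\xi\text{ big}}\frac{\alpha\cdot\xi}{n_x(\xi)},\qquad
\fM(\alpha)=\inf_{\xi\text{ big}}\left(\frac{\alpha\cdot\xi}{\vol(\xi)^{1/n}}\right)^{n/(n-1)}.
\]
If $\alpha$ is a curve class, then by \cite[\S1.1]{MX}
\begin{equation}\label{eq:def}
S_x(\alpha)=\inf_{D\ni x}\frac{\alpha\cdot D}{\mult_xD},
\end{equation}
where $D$ runs over prime divisors. This is Fulger's definition \cite{Ful}.

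By \cite{LX}, the movable classes with $\fM(\alpha)>0$ are exactly the positive products $\alpha=\langle L^{n-1}\rangle$ of big classes $L$, and then $\fM(\alpha)=\vol(L)$. Theorems B and C of \cite{MX} show that
\begin{equation}\label{eq:MX}
S_x(\alpha)\leq\fM(\alpha)^{(n-1)/n},
\end{equation}
and that $S_x(\langle L^{n-1}\rangle)$ vanishes precisely on the divisorial components of the non-K\"ahler locus $E_{nK}(L)$. We study how large $S_x(\alpha)$ must be at the remaining points.

\subsection{Main results}

The first result concerns all points. A prime divisor is called \emph{exceptional} if its class is not movable.

\begin{thmx}\label{thmA}
Let $L$ be a big $(1,1)$-class on a compact K\"ahler manifold $X$ of dimension $n\geq2$. Put $\alpha=\langle L^{n-1}\rangle$ and $R_x=\vol(L)/n_x(L)$. For every $0<c<1/n$ there is a finite set $\mathcal B_c$ of exceptional prime divisors such that, at every $x\in X$,
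\[
cR_x\leq S_x(\alpha)\leq R_x
\qquad\text{or}\qquad
S_x(\alpha)=\min_{x\in D\in\mathcal B_c}\frac{\alpha\cdot D}{\mult_xD}.
\]
In particular:
\begin{enumerate}
\item $S_x(\alpha)$ vanishes on the divisorial components of $E_{nK}(L)$, and is bounded below by a positive constant on their complement.
\item If $x$ lies on no exceptional prime divisor, then $R_x/n\leq S_x(\alpha)\leq R_x$. Both constants are optimal for every $n$.
\end{enumerate}
\end{thmx}

At a very general point there is a lower bound in terms of volumes alone.

\begin{thmx}\label{thmB}
The following hold for very general $x\in X$.
\begin{enumerate}
\item If $L$ is a big $\mathbb R$-divisor class, then
\[
S_x(\langle L^{n-1}\rangle)\geq\frac1{2\log(n+1)}\ \inf_{Z}\left(\vol(L)^{k-1}\vol_{X|Z}(L)\right)^{1/k}.
\]
Here $Z$ runs over the proper subvarieties through $x$, $k=\codim Z$, and the restricted volume along a point is $1$.
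\item If $L_1,\dots,L_{n-1}$ are nef and big line bundles, then
\[
S_x(L_1\cdots L_{n-1})\geq\frac1{2\log(n+1)}.
\]
\item If $L$ is a nef and big line bundle with $L^n\geq1+4\log(n-1)$, then
\[
S_x(L^{n-1})\geq1.
\]
\end{enumerate}
\end{thmx}

The term $Z=\{x\}$ in (1) is the right side of \eqref{eq:MX}. So \eqref{eq:MX} is an equality up to a logarithmic factor, unless a subvariety of small restricted volume passes through $x$. The value $1$ in (3) is attained by $\cO(a,1)$ on $\PP^1\times\PP^{n-1}$ for all large $a$.

McCleerey and Xiao asked in \cite[\S4.3.2]{MX} whether $S_x(\alpha)\geq c(n)>0$ at very general points when $\alpha$ is a big class represented by an irreducible movable curve. Two qualifications turn out to be necessary (Example \ref{ex:needed}). The curve itself must move, and bigness must be taken in the sense $\fM(\alpha)>0$. The answer is then positive.

A \emph{covering family} of class $\alpha$ consists of a smooth projective morphism $p:U\to T$ of smooth irreducible varieties whose fibres $U_t$ are connected curves, and a dominant morphism $e:U\to X$ with $e_*[U_t]=\alpha$. Every irreducible curve whose deformations cover $X$ gives one. There is no condition on the genus.

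\begin{thmx}\label{thmC}
Let $\alpha$ be the class of a covering family, with $\fM(\alpha)>0$, and let $x\in X$ be very general.
\begin{enumerate}
\item We have $S_x(\alpha)\geq1/(n-1)$. This is optimal for $n\leq4$.
\item If $e$ is smooth and its general fibre is irreducible, then $S_x(\alpha)\geq1/\lceil n/2\rceil$. This is optimal for every $n$.
\end{enumerate}
\end{thmx}

Thus the best constant $c(n)$ lies between $1/(n-1)$ and $2/n$. The cases left open by Theorems \ref{thmB} and \ref{thmC} are described in Section \ref{sec:further}.

\subsection{Relation to other work}

The vanishing locus of $S_x$ for curve classes was found independently by Fulger \cite{Ful}. The bound $S_x\leq R_x$ is formal once $\alpha\cdot L=\vol(L)$ is known. For divisor classes it appears in work of Fulger and Lozovanu \cite{FL}, together with lower bounds in terms of Newton--Okounkov bodies. From these one can also deduce $S_x\geq R_x/n$ for divisor classes at very general points. What Theorem \ref{thmA} adds is the treatment of every point and of transcendental classes. Its proof uses Xiao's bigness criterion for movable classes \cite{Xia}, the accumulation argument of \cite{MX}, and, when $X$ is not projective, Tosatti's transcendental Morse inequality \cite{Tos}.

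For a nef and big line bundle, the bound recorded in \cite{MX} is $S_x(L^{n-1})\geq n^{-(n-1)}$. It is the $(n-1)$-st power of the bound of Ein, K\"uchle and Lazarsfeld \cite{EKL} for the usual Seshadri constant. Balla\"y's improvement of the latter \cite{Bal} gives $(n+1)^{-(n-1)^2/n}$ in the same way. Fulger \cite{Ful} proved $S_x(L^{n-1})\geq1$ for ample $L$ with $L^n\geq n^{n-2}$. The hypothesis of Theorem \ref{thmB}(3) is weaker for all $n\geq4$; for $n=10$ it asks for $L^n\geq10$ instead of $L^n\geq10^8$. For $n=2$ it gives the bound of Ein and Lazarsfeld \cite{EL}. We use differentiation in the parameter direction as in \cite{EKL}. The inequality it produces has the shape of Demailly's self-intersection inequality \cite{Dem}, and the numbers in it are close relatives of the successive minima of \cite{AI}.

Moving multiplicities along curves is a method of Nadel, Campana and Koll\'ar--Miyaoka--Mori \cite{Nad,Cam,KMM}; see also \cite{HK} on the growth of chains. It gives the bound $1/n$ when chains of curves meeting at general points connect $X$. This condition does not follow from $\fM(\alpha)>0$, as the lines through a fixed point of $\PP^n$ show. We replace chains by a dimension count in the space of divisors.

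\subsection{Organization}

Section \ref{sec:prel} states the results that we quote. Section \ref{sec:mult} proves two estimates for multiplicities of divisors. Section \ref{sec:proofs} deduces the theorems and gives the examples.

\section{Preliminaries}\label{sec:prel}

\subsection{Positive classes}

Let $L$ be a big class on a compact K\"ahler manifold, and let $\alpha=\langle L^{n-1}\rangle$. We use the following facts.

\begin{itemize}
\item[(P1)] One has $\alpha\cdot L=\vol(L)$. A prime divisor $D$ satisfies $\alpha\cdot D=0$ if and only if $D\subset E_{nK}(L)$. See \cite{WN} for projective manifolds and \cite[Corollaries 1.2, 1.3]{Tos} in general.
\item[(P2)] There are K\"ahler modifications $\mu_j:X_j\to X$ and nef classes $A_j$, with $\mu_j^*L-A_j$ pseudo-effective, such that $A_j^n\to\vol(L)$ and $\mu_{j*}A_j^{n-1}\to\alpha$ \cite[\S3]{BDPP}.
\item[(P3)] Suppose $X$ is projective and $L$ is a $\mathbb Q$-divisor. Then in (P2) one can take for $jA_j$ the moving part of $|jL|$, with $j$ sufficiently divisible and $\mu_j$ an isomorphism outside $\mathbb B_+(L)=E_{nK}(L)$. For every $Z\not\subset\mathbb B_+(L)$, with strict transform $Z'$, one has $A_j^{\dim Z}\cdot Z'\to\vol_{X|Z}(L)$. These limits extend continuously to the open cone of real divisor classes with $Z\not\subset\mathbb B_+$. See \cite[\S2]{BFJ} and \cite[Theorems 2.13, 5.2]{ELMNP}.
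\item[(P4)] If $A,B$ are nef and $A^n>nA^{n-1}\cdot B$, then $A-B$ is big \cite{Pop}.
\item[(P5)] A big class has a decomposition $\xi=P+\sum a_iD_i$ with $P$ movable, $D_i$ prime and $a_i>0$, such that every positive current in $\xi$ dominates $\sum a_i[D_i]$. The rays spanned by infinitely many distinct exceptional primes accumulate only in the movable cone \cite[\S3, Lemma 3.15]{Bou}.
\end{itemize}

The number $n_x(\xi)$ is the supremum of the Lelong numbers at $x$ of the positive currents in $\xi$ \cite[\S3]{MX}. Hence it is bounded as $x$ varies, and in (P5) we have
\begin{equation}\label{eq:add}
n_x(\xi)=n_x(P)+\sum a_i\mult_xD_i.
\end{equation}

\subsection{Families of divisors}\label{sec:fam}

The effective divisors in a given numerical class on $X$ are parametrized by a projective scheme $\cP$. The reduced divisors form an open subset of $\cP$, and so do the prime ones. For an integer $\ell\geq1$ consider the closed set
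\[
\Sigma_\ell=\{(G,z)\in\cP\times X:\mult_zG\geq\ell\}.
\]
Let $\Sigma'_\ell\subset\Sigma_\ell$ be the closed subset of points that are not isolated in their fibre over $\cP$. As $\cP$ and $\ell$ vary, the sets $\Sigma_\ell$ and $\Sigma'_\ell$ have countably many irreducible components. We always take a very general point outside the images of those components that do not surject onto $X$.

We also need the following standard fact \cite[Lemma 5.2.11]{Laz}.

\begin{lem}\label{lem:fibre}
Let $M\to N$ be a morphism of smooth irreducible varieties, $G$ an effective divisor on $M$, and $W\subset M$ a subvariety dominating $N$. For general $y\in N$, the multiplicity of $G|_{M_y}$ along every component of $W_y$ equals $\mult_WG$.
\end{lem}

\section{Multiplicities of divisors}\label{sec:mult}

\subsection{A B\'ezout inequality at very general points}

\begin{prop}\label{prop:bezout}
Let $x\in X$ be very general and let $D$ be a prime divisor with $\mult_xD=m\geq1$. There are integers
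\[
b_0=0,\qquad 1=b_1\leq b_2\leq\dots\leq b_n=m,
\]
and subvarieties $Z_k\ni x$ of codimension $k$, for $1\leq k\leq n$, with the following property.

Let $\mu:X'\to X$ be a birational morphism from a projective manifold that is an isomorphism near $x$. Let $A_1,\dots,A_{n-1}$ be nef divisor classes on $X'$, and put $\beta_k=A_k\cdots A_{n-1}$, with $\beta_n=1$. Then, writing $Z'_k$ for the strict transform of $Z_k$,
\begin{equation}\label{eq:bezout}
\prod_{i=0}^{k-1}(b_k-b_i)\cdot(\beta_k\cdot Z_k')\cdot\prod_{j=1}^{k-1}(A_j^k\cdot\beta_k)\ \leq\ (\beta_1\cdot\mu^*D)^k .
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: the numbers $b_k$.} Let $\Sigma$ be a component of $\Sigma_m$ containing $(D,x)$. It surjects onto $X$. Choose a smooth dense open subset $B\subset\Sigma$ consisting of pairs $(D_t,g(t))$ with $D_t$ prime and $\mult_{g(t)}D_t=m$. Let $\cD\subset B\times X$ be the universal divisor, and let $\Gamma\subset B\times X$ be the graph of $g$, which has codimension $n$. For $0\leq k\leq n$ put
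\[
b_k=\max\{\mult_W\cD:\ W\supset\Gamma\text{ a subvariety of codimension }k\},
\]
and choose $W_k$ attaining the maximum. The sequence is nondecreasing, because for $k<n$ the variety $W_k$ has a prime divisor containing $\Gamma$. We have $b_0=0$, and $b_1=1$ because $\cD$ is reduced. Lemma \ref{lem:fibre} for the projection to $B$ gives $b_n=m$.

Let $\cI_j$ be the ideal sheaf generated by the derivatives of order at most $j$, in the directions of $B$, of a local equation of $\cD$. A subvariety $W\supset\Gamma$ dominates $X$. So Lemma \ref{lem:fibre} for the projection to $X$ shows that $W\subset V(\cI_j)$ implies $\mult_W\cD>j$. Hence every component of $V(\cI_{b_i})$ containing $\Gamma$ has codimension greater than $i$.

Shrink $B$ so that these components and the $W_k$ are flat over $B$, and so that the other components of the $V(\cI_{b_i})$ are disjoint from $\Gamma$. These choices depend only on $(\Sigma,m)$, for which there are countably many possibilities. As $x$ is very general, we may therefore assume that $x=g(t)$ for some $t\in B$. Replace $D$ by the numerically equivalent divisor $D_t$.

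Let $Z_k$ be a component through $x$ of the fibre of $W_k$ over $t$. Let $\fa_i\subset\cO_X$ be the image of $\cI_{b_i}$ on $\{t\}\times X$. Then $\fa_0\subset\dots\subset\fa_n$, and:
\begin{enumerate}
\item[(a)] $V(\fa_i)$ has codimension greater than $i$ at $x$. In particular $x\notin V(\fa_n)$.
\item[(b)] For $i<k$, the ideal $\fa_i$ vanishes to order at least $b_k-b_i$ along $Z_k$.
\end{enumerate}
For (b), note that $\cI_{b_i}$ vanishes to this order at every point of $W_k$, and that restriction does not lower orders.

\emph{Step 2: global generation.} Fix a very ample divisor $H$ with $H^1(X,\cO(H))=0$. Every iterated extension of copies of $\cO(H)$ is then globally generated.

Let $B_i$ be the $b_i$-th infinitesimal neighbourhood of $t$ in $B$. The direct image $\mathcal E_i$ on $X$ of $\cO(\cD)|_{B_i\times X}$ is an iterated extension of copies of $\cO(D)$. The equation of $\cD$ gives a section of $\mathcal E_i$, whose local components are the Taylor coefficients at $t$ of order at most $b_i$. Thus $\mathcal E_i^*$ surjects onto $\fa_i$. Taking tensor powers, we see that $\fa_i^q(qD+H)$ is a quotient of an iterated extension of copies of $\cO(H)$. It is therefore globally generated for every $q\geq1$.

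\emph{Step 3: intersection.} After blowing up further away from $x$, we may assume that $\fa_n\cO_{X'}=\cO(-F)$ for an effective divisor $F$. Then $M=\mu^*(qD+H)-qF$ is base point free. The sections of $\fa_i^q(qD+H)$ define a linear subsystem $V_i\subset|M|$, whose base ideal near $x$ is $\fa_i^q$.

Fix $k$. We construct effective cycles $\Theta_0=X',\Theta_1,\dots,\Theta_k$, where $\Theta_i$ has codimension $i$ and all its components contain $x$. Given $\Theta_i$, a general $G_i\in V_i$ meets it properly, by (a). Let $\Theta_{i+1}$ be the part of $\Theta_i\cdot G_i$ whose components contain $x$. No discarded component contains $Z_k'$, so (b) gives
\[
\mult_{Z'_k}\Theta_{i+1}\geq q(b_k-b_i)\mult_{Z'_k}\Theta_i.
\]
Since $M$ and the $A_j$ are nef, we also have
\[
\beta_k\cdot M^{k-i-1}\cdot\Theta_{i+1}\leq\beta_k\cdot M^{k-i}\cdot\Theta_i.
\]
Together these yield
\[
q^k\prod_{i=0}^{k-1}(b_k-b_i)\cdot(\beta_k\cdot Z_k')\leq\beta_k\cdot\Theta_k\leq\beta_k\cdot M^k.
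\]
By the Khovanskii--Teissier inequality \cite[Theorem 1.6.3]{Laz},
\[
(\beta_k\cdot M^k)\prod_{j=1}^{k-1}(A_j^k\cdot\beta_k)\leq(\beta_1\cdot M)^k\leq\big(\beta_1\cdot\mu^*(qD+H)\big)^k.
\]
Dividing by $q^k$ and letting $q\to\infty$ proves \eqref{eq:bezout}.
\end{proof}

The logarithm in Theorem \ref{thmB} comes from using all $n$ inequalities \eqref{eq:bezout} together.

\begin{lem}\label{lem:log}
For every $k\geq0$,
\begin{equation}\label{eq:prod}
\prod_{i=1}^k\left(2\log\frac{k+1}{i}\right)\geq1.
\end{equation}
If $0=y_0\leq y_1\leq\dots\leq y_n$ and $\prod_{i<k}(y_k-y_i)\leq1$ for $1\leq k\leq n$, then $y_n\leq2\log(n+1)$.
\end{lem}

\begin{proof}
For $u\geq1$ we have $\log u\geq2(u-1)/(u+1)$. So the left side of \eqref{eq:prod} is at least
\[
\prod_{i=1}^k\frac{4(k+1-i)}{k+1+i}=4^k\binom{2k+1}{k}^{-1}\geq1.
\]
Suppose that $k$ is the first index with $y_k>2\log(k+1)$. Then $k\geq1$, and $y_k-y_i>2\log\frac{k+1}{i+1}$ for $0\leq i<k$. By \eqref{eq:prod} this contradicts the hypothesis.
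\end{proof}

\subsection{Multiplicities along a covering family}

Fix a covering family of class $\alpha$ with $\fM(\alpha)>0$, and put $C_t=e(U_t)$. After shrinking $T$, the map $e$ is smooth at the general point of every $U_t$. Call a prime divisor \emph{null} if its intersection number with $\alpha$ is zero. By (P1) there are only finitely many null divisors. Every other prime divisor meets every $C_t$.

The next lemma is a form of Nadel's product theorem \cite{Nad}.

\begin{lem}\label{lem:nadel}
If $G$ is an effective divisor and $y,z\in C_t$, then
\[
\mult_zG\geq\mult_yG-\alpha\cdot G.
\]
\end{lem}

\begin{proof}
Let $k=\mult_{C_t}G=\mult_{U_t}e^*G$. The normal bundle of $U_t$ is trivial. So the leading term of $e^*G$ along $U_t$ is a nonzero section of a direct sum of line bundles of degree $\alpha\cdot G$. At a point over $y$ this section vanishes to order at least $\mult_yG-k$. Hence $\mult_yG-\alpha\cdot G\leq k\leq\mult_zG$.
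\end{proof}

Let $\cP$ be as in Section \ref{sec:fam}, and let $d$ be the intersection number of its members with $\alpha$. For a nonempty closed subset $Q\subset\cP$ and $\ell\geq1$, put
\[
Q_{z,\ell}=\{G\in Q:\mult_zG\geq\ell\},\qquad f_Q(\ell)=\min_{z\in X}\dim Q_{z,\ell},
\]
with $\dim\emptyset=-\infty$. Choosing one divisor in each component of $Q$, and a point $z$ on none of them, shows that
\begin{equation}\label{eq:trivial}
f_Q(\ell)\leq\dim Q-1.
\end{equation}

\begin{prop}\label{prop:growth}
Suppose that $\ell>d$ and $f_Q(\ell)\geq0$. Then
\[
f_Q(\ell-d)\geq f_Q(\ell)+\delta
\]
with $\delta=1$. If $e$ is smooth with irreducible general fibre, the same holds with $\delta=2$.
\end{prop}

\begin{proof}
Embed $\cP$ in a projective space. It suffices to show that $f_Q(\ell)\geq0$ implies $f_Q(\ell-d)\geq\delta$. Indeed, the proposition follows by applying this to $Q\cap\Lambda$ for all linear subspaces $\Lambda$ of codimension $f_Q(\ell)$.

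Since $f_Q(\ell)\geq0$, there is a subvariety $\mathcal Z\subset\Sigma_\ell\cap(Q\times X)$ whose projection $s:\mathcal Z\to X$ is surjective and generically finite. The other projection $r:\mathcal Z\to Q$ is not constant, because no divisor contains $X$. We use the following observation.
\begin{itemize}
\item[$(*)$] Let $\Lambda$ be a linear subspace and let $Y\subset s(r^{-1}\Lambda)$. If the union of the curves $C_t$ meeting $Y$ is dense in $X$, then $\Lambda$ meets $Q_{z,\ell-d}$ for every $z\in X$.
\end{itemize}
For $z$ on one of these curves this is Lemma \ref{lem:nadel}. It extends to all $z$ because $Q\cap\Lambda$ is projective.

For a general hyperplane $\Lambda_1$, the set $Y_1=s(r^{-1}\Lambda_1)$ is a nonzero divisor without null components. It therefore meets every $C_t$. By $(*)$, each $Q_{z,\ell-d}$ meets a general hyperplane, so it has dimension at least one. This proves the case $\delta=1$.

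Now let $e$ be smooth with irreducible general fibre. Choose a dense open set $X^\circ$, disjoint from the null divisors, over which the fibres of $e$ are nonempty and irreducible. If a subvariety $Y$ meets $X^\circ$, then by flatness $e^{-1}(Y)$ is irreducible and has the same codimension as $Y$.

The case $\delta=1$ and \eqref{eq:trivial}, both applied to $r(\mathcal Z)$, give $\dim r(\mathcal Z)\geq2$. By Bertini's theorem $r^{-1}\Lambda_1$ is irreducible, and $Y_1$ is a prime divisor meeting $X^\circ$. A general $C_t$ meets $Y_1$ without lying in it. So
\[
V=\{u\in e^{-1}(Y_1):C_{p(u)}\not\subset Y_1\}
\]
is a nonempty open subset of $e^{-1}(Y_1)$, and $e(V)$ is open in $Y_1$. For a general second hyperplane $\Lambda_2$, the set $s(r^{-1}(\Lambda_1\cap\Lambda_2))$ has a component $Y_2\subset Y_1$ that has codimension two in $X$ and meets $e(V)\cap X^\circ$. Then $e^{-1}(Y_2)$ is irreducible of codimension two, and it is not a union of fibres of $p$. Hence the irreducible closed set
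\[
W=p^{-1}\big(p(e^{-1}Y_2)\big)
\]
has codimension at most one in $U$.

Suppose that $Y'=\overline{e(W)}$ is not $X$. As $Y'$ meets $X^\circ$, its preimage is an irreducible proper closed subset containing $W$. So $e^{-1}(Y')=W$. Then $Y'$ is a prime divisor disjoint from the general $C_t$, that is, a null divisor. This contradicts the choice of $X^\circ$.

Thus the curves meeting $Y_2$ have dense union. By $(*)$, each $Q_{z,\ell-d}$ meets the general linear space $\Lambda_1\cap\Lambda_2$ of codimension two, so it has dimension at least two.
\end{proof}

\section{Lower bounds for $(n-1,n-1)$-classes}\label{sec:proofs}

\subsection{Seshadri constants at arbitrary points}

\begin{proof}[Proof of Theorem \ref{thmA}]
By (P1), $S_x(\alpha)\leq\alpha\cdot L/n_x(L)=R_x$. For a $(1,1)$-class $\xi$ put
\[
h(\xi)=\min\{t\geq0:tL-\xi\text{ is pseudo-effective}\}.
\]
Since $L$ is big, $h$ is finite. It is convex and positively homogeneous, hence continuous. For a nonzero pseudo-effective class $\xi$ we have
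\begin{equation}\label{eq:h}
h(\xi)>0,\qquad n_x(\xi)\leq h(\xi)\,n_x(L).
\end{equation}

We first recall the proof of the criterion of \cite{Xia}, in the form
\begin{equation}\label{eq:morse}
\vol(L)\,h(\xi)\leq n\,\alpha\cdot\xi\qquad\text{for movable }\xi.
\end{equation}
By continuity we may assume that $\xi=\nu_*B$, with $B$ a K\"ahler class on a modification $\nu$. We may also assume that the $\mu_j$ of (P2) factor through $\nu$. Let $B_j$ be the pull-back of $B$ to $X_j$. The class $\mu_j^*\xi-B_j$ is effective, so $\limsup A_j^{n-1}\cdot B_j\leq\alpha\cdot\xi$. If $t\vol(L)>n\,\alpha\cdot\xi$, then $tA_j-B_j$ is big for large $j$ by (P4). Pushing forward shows that $tL-\xi$ is pseudo-effective, which proves \eqref{eq:morse}.

Let $\mathcal B_c$ be the set of prime divisors $D$ with $\alpha\cdot D<c\vol(L)h(D)$. They are exceptional by \eqref{eq:morse}. If there were infinitely many, then by (P5) their normalized classes would accumulate at a nonzero movable class $\xi$ with $\alpha\cdot\xi\leq c\vol(L)h(\xi)$. This contradicts \eqref{eq:morse}, as $h(\xi)>0$ and $c<1/n$. So $\mathcal B_c$ is finite.

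Let $\lambda_x$ be the minimum in the theorem, with $\lambda_x=\infty$ if no member of $\mathcal B_c$ contains $x$. Testing on $D$ plus a small K\"ahler class gives $S_x(\alpha)\leq\lambda_x$. Next, write a big class as $\xi=P+\sum a_iD_i$, as in (P5). By \eqref{eq:h}, \eqref{eq:morse} and the definition of $\mathcal B_c$,
\[
\alpha\cdot P\geq cR_x\,n_x(P),\qquad
\alpha\cdot D_i\geq\min\{cR_x,\lambda_x\}\mult_xD_i.
\]
Now \eqref{eq:add} gives $\min\{cR_x,\lambda_x\}\leq S_x(\alpha)\leq\lambda_x$. This is the stated alternative.

Every prime divisor with $\alpha\cdot D=0$ belongs to $\mathcal B_c$. The functions $n_x(L)$ and $\mult_xD$, for $D\in\mathcal B_c$, are bounded on $X$. So (1) follows from (P1). Letting $c\to1/n$ gives the inequalities in (2).

The upper bound is attained on $\PP^n$. For the lower bound, take $L=\cO(a,1)$ on $\PP^1\times\PP^{n-1}$, which has no exceptional divisors. Here $\vol(L)=na$ and $n_x(L)=a+1$, while the fibre $\PP^{n-1}$ through $x$ gives $S_x(\alpha)\leq1$. Hence $S_x(\alpha)/R_x\to1/n$ as $a\to\infty$.
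\end{proof}

\subsection{Seshadri constants of positive products}

\begin{proof}[Proof of Theorem \ref{thmB}]
Take $x$ very general, and in particular outside the augmented base loci of the given classes. Let $D\ni x$ be a prime divisor, with $m$, $b_k$ and $Z_k$ as in Proposition \ref{prop:bezout}. Let $a>0$ be the intersection number of $D$ with the curve class in question. By \eqref{eq:def} we must bound $a/m$ from below.

(1) Let $\sigma$ be the infimum in the statement. Consider a rational class close to $L$, and apply \eqref{eq:bezout} with $A_1=\dots=A_{n-1}$ running through its approximations from (P3). Passing to the limit, and then letting the rational class tend to $L$, we get
\[
\prod_{i<k}(b_k-b_i)\cdot\vol_{X|Z_k}(L)\vol(L)^{k-1}\leq a^k.
\]
So the numbers $y_k=\sigma b_k/a$ satisfy the hypothesis of Lemma \ref{lem:log}. It follows that $\sigma m/a\leq2\log(n+1)$.

(2) Apply \eqref{eq:bezout} with $X'=X$ and $A_j=L_j$. The $L_j$ are nef and big on $X$ and on each $Z_k$. Hence $\beta_k\cdot Z_k$ and the $A_j^k\cdot\beta_k$ are positive integers, and Lemma \ref{lem:log} applies to $y_k=b_k/a$.

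(3) Put $v=L^n$. Since $L^{n-k}\cdot Z_k\geq1$, inequality \eqref{eq:bezout} gives $\prod_{i<k}(b_k-b_i)\leq a^k/v^{k-1}$. Put $z_k=v(b_k-1)/a$. As $b_0=0$ and $b_1=1$, for $k\geq2$ this reads
\begin{equation}\label{eq:z}
\Big(z_k+\frac va\Big)\,z_k\prod_{i=2}^{k-1}(z_k-z_i)\leq v.
\end{equation}
We claim that $z_k<\sqrt v+2\log(k-1)$ for $2\leq k\leq n$. At the first index $k$ where this fails, we would have $(z_k+v/a)z_k>v$, and $z_k-z_i\geq2\log\frac{k-1}{i-1}$ for $2\leq i<k$. By \eqref{eq:prod} this contradicts \eqref{eq:z}. Therefore
\[
\frac{v(m-1)}a=z_n<\frac{1+v}2+2\log(n-1)\leq v.
\]
So $m-1<a$. Both numbers are integers, and thus $m\leq a$.
\end{proof}

\subsection{Seshadri constants of covering families}

\begin{proof}[Proof of Theorem \ref{thmC}]
We prove the two inequalities. Their optimality is shown in Examples \ref{ex:hankel} and \ref{ex:mukai}. Let $D$ be a prime divisor through the very general point $x$. Put $m=\mult_xD$ and $d=\alpha\cdot D$. Since $D$ is not null, $d$ is a positive integer. Let $\Sigma$ be a component of $\Sigma_m$ containing $(D,x)$. It surjects onto $X$.

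We begin with (2). Let $Q\subset\cP$ be the image of $\Sigma$. The fibres of $\Sigma\to X$ are nonempty and have dimension at least $\dim\Sigma-n$, so
\[
f_Q(m)\geq\max\{0,\dim Q-n\}.
\]
Put $k=\lceil n/2\rceil$. If $m>kd$, then $k$ applications of Proposition \ref{prop:growth} give
\[
f_Q(m-kd)\geq\dim Q-n+2k\geq\dim Q.
\]
This contradicts \eqref{eq:trivial}. Hence $m\leq kd$.

For (1) we first prove the following.

\smallskip
\noindent\emph{Claim.} If a reduced divisor $G$ has multiplicity at least $\ell$ along a curve through a very general point $x'$, then $\ell\leq(n-2)\,\alpha\cdot G+1$.
\smallskip

Suppose that $\ell\geq(n-2)\,\alpha\cdot G+2$. In the numerical class of $G$, take a component $\Sigma'$ of $\Sigma'_\ell$ containing $(G,x')$, and let $Q'$ be its image in the space of divisors. Then $\Sigma'$ surjects onto $X$, and $\dim\Sigma'\geq\dim Q'+1$. So $f_{Q'}(\ell)\geq\max\{0,\dim Q'-n+1\}$. Applying Proposition \ref{prop:growth} $n-2$ times gives $f_{Q'}(2)\geq\dim Q'-1$, and hence
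\[
\dim\big(\Sigma_2\cap(Q'\times X)\big)\geq\dim Q'+n-1.
\]
But $Q'$ is irreducible and its general member is reduced. So the fibres of this set over $Q'$ have dimension at most $n-2$ over a dense open subset, and at most $n-1$ elsewhere. This contradiction proves the claim.

We may assume that $m>d$. The general point of $\Sigma$ corresponds to a prime divisor. So for every $y$ in some dense open set $X_1\subset X$ we can choose a prime divisor $D_y\equiv D$ with $\mult_yD_y\geq m$. Take a curve $C_t$ through a very general point of $X_1$.

If the divisors $D_y$ for $y\in C_t\cap X_1$ all coincide, then this divisor has multiplicity at least $m$ along $C_t$. The claim gives $m\leq(n-2)d+1\leq(n-1)d$.

Otherwise two of them have a reduced sum $G$. By Lemma \ref{lem:nadel}, $G$ has multiplicity at least $2(m-d)$ along $C_t$. The claim gives
\[
2(m-d)\leq2(n-2)d+1.
\]
By parity, we again get $m\leq(n-1)d$.
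\end{proof}

For $n=2$, the lines in $\PP^2$ attain both bounds. The next two examples cover the remaining assertions of optimality.

\begin{exmp}\label{ex:hankel}
Let $n\geq3$, and let $\mathbb A^n\subset\PP^n$ have coordinates $z_0,\dots,z_{n-1}$. The directions $v(a)=(1,a,\dots,a^{n-1})$ trace out a rational normal curve in the hyperplane at infinity. Let $X$ be the blow-up of $\PP^n$ along this curve, with exceptional divisor $E$.

Let $T$ be the space of pairs $(a,w)\in\mathbb A^1\times\mathbb A^n$ with $w_0=0$. The formula $e(a,w,s)=w+sv(a)$ defines a covering family $e:T\times\PP^1\to X$ of smooth rational curves; call its class $\alpha$. Over $\mathbb A^n$ the map $e$ is smooth with fibres $\mathbb A^1$. It is also smooth along $s=\infty$: the curves are transversal to $E$, and the induced map $T\to E$ is $(a,w)\mapsto(a,\,w\bmod v'(a))$.

Let $D\subset X$ be the closure of the divisor of a nonzero polynomial $f$. A general curve of the family avoids $D\cap E$. So $\alpha\cdot D$ is the degree of $f(w+sv(a))$ in $s$ for general $(a,w)$, and $f$ has degree at most $\alpha\cdot D$ in every direction $v(a)$. These directions span $\mathbb C^n$, so $\deg f\leq n\,\alpha\cdot D$. Thus $S_x(\alpha)>0$ on $\mathbb A^n$, and $\fM(\alpha)>0$ by \eqref{eq:MX}.

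For $x\in\mathbb A^n$ and $k=\lceil n/2\rceil$, consider the Hankel determinant
\[
f=\det(z_{i+j}-x_{i+j})_{0\leq i,j<k}.
\]
It has multiplicity $k$ at $x$. The matrix $(a^{i+j})$ has rank one, so $f$ has degree at most one in each direction $v(a)$. Hence $S_x(\alpha)\leq1/k$. This shows that Theorem \ref{thmC}(2) is optimal for all $n\geq3$, and that Theorem \ref{thmC}(1) is optimal for $n=3$.
\end{exmp}

\begin{exmp}\label{ex:mukai}
Let $X$ be a general linear section of codimension two of the Lagrangian Grassmannian $LG(3,6)\subset\PP^{13}$. It is a fourfold of Picard number one. Any $x\in X$ is the origin of a chart of $LG(3,6)$ consisting of symmetric $3\times3$ matrices, in which the Pl\"ucker coordinates are the minors.

The matrices of rank one give a complete two-dimensional family of lines through $x$, and at least one of them lies in $X$. So lines form a covering family on $X$. Its class $\alpha$ has $\fM(\alpha)>0$, because the Picard number is one. The determinant defines a hyperplane section of $LG(3,6)$ with multiplicity three at $x$. It does not contain $X$, since the hyperplane sections containing $X$ are smooth along $X$. Hence $S_x(\alpha)\leq1/3$.

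So Theorem \ref{thmC}(1) is optimal for $n=4$, and the hypothesis on $e$ in Theorem \ref{thmC}(2) cannot be omitted.
\end{exmp}

\subsection{Further discussion}\label{sec:further}

\subsubsection{The hypotheses of Theorem \ref{thmC}}

\begin{exmp}\label{ex:needed}
Let $n\geq3$.

(a) A line on the Fermat hypersurface of degree $k$ in $\PP^{n+1}$ is an irreducible curve. Its class $\alpha$ is interior to the movable cone, because the Picard number is one. By \eqref{eq:MX}, $S_x(\alpha)\leq k^{-1/n}$ for all $x$. So there is no uniform bound if only the class of the curve is assumed movable.

(b) Let $X$ be the bundle of one-dimensional quotients of $\cO^{\oplus(n-1)}\oplus\cO(-1)$ over $\PP^1$, with tautological class $\xi$ and fibre $F$. The sections given by surjections onto $\cO$ form a covering family, with $\alpha\cdot\xi=0$ and $\alpha\cdot F=1$. The nef cone is spanned by $F$ and $\xi+F$, so $\alpha$ is interior to the cone of effective curves. But a member of $|\xi|$ passes through every point, so $S_x(\alpha)=0$ everywhere. The difference between this kind of bigness and $\fM(\alpha)>0$ is studied in \cite{LX}.
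\end{exmp}

\subsubsection{Remaining cases}

For $n\geq5$ we have not determined the best constant in Theorem \ref{thmC}(1) within the interval $[1/(n-1),\,1/\lceil n/2\rceil]$.

We also do not know whether $S_x(L^{n-1})\geq1$ at very general points when $L^n<1+4\log(n-1)$. For $L^n=1$ this inequality would force $n_x(L)=1$. The infinitesimal Newton--Okounkov body of $L$ would then be a full simplex, and by \cite{KL} the usual Seshadri constant of $L$ at $x$ would be $1$. Removing the volume hypothesis from Theorem \ref{thmB}(3) would therefore prove the Ein--Lazarsfeld conjecture \cite[Conjecture 5.2.4]{Laz} for line bundles of volume one.

\end{document}
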